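# The Many-User Capacity of Asynchronous Compute-and-Forward

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compute-and-forward is studied when $S$ bandlimited sources reach a relay with real-valued delays that are known only to the relay. Integer delays are known to cost nothing relative to the synchronous lattice rate. It is shown here that this fails for real delays, whatever codes are used and whatever function is computed. For any fixed SNR of at least one and any fixed interval of delays, however short, the computation capacity is asymptotic to $(\log\log S)^2/\log S$ nats per Nyquist sample. The capacity is also determined to first order when the delay uncertainty varies with $S$. If the uncertainty is $S^{-\alpha}$, the pre-log is $1/\lceil 1/(2\alpha)\rceil$ away from the jump points, so the threshold for the synchronous pre-log is a timing accuracy of $S^{-1/2}$. If the uncertainty is subpolynomial but much larger than $\log S$, guard intervals are optimal. The converse allows nonlinear functions that depend on the delays, and it holds even when the error probability is averaged over the delays.

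## I. Introduction

In physical-layer network coding, or compute-and-forward [2], [3], a relay decodes a function of several messages from the superposition of their signals. With $S$ synchronous sources of equal gain and power $P$, lattice codes achieve $\frac12\log(1/S+P)$ per source. The appeal of this rate is that it does not decay as sources are added.

Wang, Huang and Narayanan [1] asked whether the synchronous rates survive when the sources have different delays. Using quasi-cyclic codes, and letting the function depend on the delays, they proved that they do for integer delays. For non-integer delays they obtained a smaller rate with rectangular pulses, and they left practical pulse shapes for future work. It remained possible that a better code, or a better class of functions, would remove the loss.

In this paper, we show that no such code exists for bandlimited signals. We find the first-order capacity as $S\to\infty$. It has the form
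$$\frac{1}{2J}\log (JP),$$
where $J$ is an explicit function of $S$ and the delay uncertainty. It is achieved by repeating each symbol on $J$ frequencies and decoding the ordinary sum of the messages.

The main contribution is the converse, which rests on three observations.

- The sum of many sources nearly hides one more source at any delay. It therefore also hides integer combinations of delayed copies of that source.
- Because the delays fill an interval, such combinations approximate Gaussian perturbations. The output must then have little Fisher information in the corresponding directions, and a decodable function is blind to those directions.
- A determinant argument shows that only a fraction $1/J$ of the dimensions remain.

Earlier work on non-integer delays gives achievable rates [1], [4], decoders [5], and estimators, filters or pulses for analog computation [6]–[8]. Our scheme is closest to the delay-insensitive receive filters of [7], and its weights are those of the Lagrange fractional-delay filter [15]. The negative results of [9] and [10] concern the lattice scheme under mismatched gains. The upper bound in [2] holds for all codes but does not see the delays. We know of no earlier converse that shows a loss from delays for arbitrary codes and functions.

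### A. Organization

Section II collects standard tools. Section III states the problem and the main theorem. Section IV gives the coding scheme, Section V proves the converse, and Section VI concludes.

### B. Notation

Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The vector $Z_\sigma\sim\mathcal N(0,\sigma I)$ is independent of everything else, and $G$ denotes a standard Gaussian vector. The symbol $o(1)$ refers to $S\to\infty$ and is uniform in the block length and the code. A quantity is $S^{o(1)}$ if its logarithm is $o(\log S)$.

## II. Preliminaries

All random vectors lie in $\mathbb R^n$ and have finite second moments. A *background* is a random vector with an independent nondegenerate Gaussian summand. For a background $B$ independent of $X$, put
$$\kappa(X|B)=I(X;B+X)=h(B+X)-h(B).$$
The following inequalities are standard in entropic sumset theory [11].

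**Lemma 1.** Let $B,B'$ be independent backgrounds, independent of $(X,X')$.

1. Adding an independent vector to $B$ does not increase $\kappa(X|B)$. If $X,X'$ are independent, then $\kappa(X+X'|B)\le\kappa(X|B)+\kappa(X'|B)$.
2. For any joint law of $(X,X')$, $\kappa(X+X'|B+B')\le\kappa(X|B)+\kappa(X'|B')$.
3. $\kappa(-X|B)\le\kappa(B'|B)+\kappa(X|B')$.
4. $\kappa(X|Z_\sigma)\le\frac n2\log\big(1+\frac{\mathbb E\|X\|^2}{n\sigma}\big)\le\frac{\mathbb E\|X\|^2}{2\sigma}$.

*Proof.* Part 1 is data processing and the chain rule. For part 2, the left side is at most $I(X,X';B+X,B'+X')$, and the two channels are independent. Part 3 is Ruzsa's triangle inequality:
$$h(B+B')+h(B'+X)\ge h(B+B',B-X)\ge h(B-X)+h(B').$$
Part 4 is the Gaussian entropy bound. ∎

Let $w(X)$ be the supremum of $\mathbb E\langle G,X\rangle$ over all couplings of $X$ with $G$. The next lemma is a form of Sudakov's inequality.

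**Lemma 2.** $I(X;\sqrt\gamma X+Z_1)\le\sqrt\gamma\,w(X)$.

*Proof.* Let $X'$ be drawn from the posterior law of $X$ given $\sqrt tX+Z_1$. Then $X'$ has the law of $X$, and $\mathbb E\langle Z_1,X'\rangle=\sqrt t\,\mathrm{mmse}(t)$. Hence $\mathrm{mmse}(t)\le w(X)/\sqrt t$. Now use $I=\frac12\int_0^\gamma\mathrm{mmse}(t)\,dt$ [12]. ∎

We also use the matrix de Bruijn identity [13]. Let $Z\sim\mathcal N(0,K)$ be independent of $(V,U)$, and let $F(K)$ be the Fisher information matrix of $V+Z$ given $U$, averaged over $U$. The derivative of $h(V+Z|U)$ with respect to $K$ in a direction $K'\succeq0$ is $\frac12\operatorname{tr}(F(K)K')$. Moreover, $F(K)$ is nonincreasing in $K$ in the semidefinite order.

## III. Compute-and-Forward with Real Delays

### A. Problem Statement

Time is measured in Nyquist intervals. Source $s\in\{1,\dots,S\}$ has an independent uniform message $W_s$ of rate $R$ over a duration $T$. It maps $W_s$ to a real waveform $x_s$ with spectrum in $[-\pi,\pi]$ and energy at most $TP$. The relay observes
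$$y(t)=\sum_{s=1}^S x_s(t-\tau_s)+z(t),\qquad 0\le t\le T,$$
where $z$ is white Gaussian noise of unit spectral density. The delays lie in $\mathcal T=[-\Delta/2,\Delta/2]$. The relay knows $\tau=(\tau_1,\dots,\tau_S)$, while the sources know only $\Delta$. Every bandlimited pulse shape is covered by this model.

**Definition 3 (Codes).** A code consists of $S$ encoders and, for each $\tau$, a function $U=f_\tau(W_1,\dots,W_S)$ and a decoder for $U$. The function must be one-to-one in each argument when the other arguments are fixed.

This is the usual exclusive law of physical-layer network coding. It is satisfied by linear combinations with nonzero coefficients, by the corresponding asynchronous functions of [1], and by the list of all messages.

**Definition 4 (Capacity).** $C_{\max}$ is the supremum of the rates for which the error probability, maximized over $\tau\in\mathcal T^S$, tends to zero as $T\to\infty$. $C_{\rm avg}$ is defined in the same way, with the error averaged over uniform $\tau\in\mathcal T^S$.

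Clearly $C_{\max}\le C_{\rm avg}$.

### B. Main Result

**Theorem 5.** Let $S\to\infty$ with $P\ge1$ and $P=S^{o(1)}$. Define $J$ as follows.

- **(a)** If $\Delta=S^{-\alpha+o(1)}$, where $\alpha>0$ and $1/(2\alpha)$ is not an integer, let $J=\lceil 1/(2\alpha)\rceil$.
- **(b)** If $\Delta=S^{o(1)}$ and $\Delta=o(\log S)$, let $J=\dfrac{\log S}{2\log((\log S)/\Delta)}$.
- **(c)** If $\Delta=S^{o(1)}$ and $\log S=o(\Delta)$, let $J=\Delta$.

In each case
$$C_{\rm avg}\le(1+o(1))\,\frac{\log(1+JP)}{2J}.$$
If $JP\to\infty$, which is automatic in (b) and (c), then
$$C_{\max}\sim C_{\rm avg}\sim\frac{\log (JP)}{2J}.$$

**Example 6.** For fixed $P\ge1$ and fixed $\Delta>0$, both capacities are asymptotic to
$$\frac{(\log\log S)^2}{\log S}.$$
With integer delays, [1, Theorem 10] achieves at least $\frac12\log P$ for every $S$. Decoding all the messages gives only $\frac1{2S}\log(1+SP)$.

**Example 7.** Let $\Delta=S^{-\alpha}$ and let $P\to\infty$ subpolynomially. The ratio of the capacity to $\frac12\log P$ tends to $1$ for $\alpha>\frac12$, to $\frac12$ for $\frac14<\alpha<\frac12$, to $\frac13$ for $\frac16<\alpha<\frac14$, and so on.

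### C. The Circular Channel

For even $n$, let $\Lambda_n$ be the set of the $n$ odd multiples of $\pi/n$ in $(-\pi,\pi)$. Identify $x\in\mathbb R^n$ isometrically with the real waveform $n^{-1/2}\sum_{\omega\in\Lambda_n}\hat x(\omega)e^{i\omega t}$ on $[0,n]$. A delay $t$ acts as the orthogonal matrix $D^t$ that multiplies $\hat x(\omega)$ by $e^{-i\omega t}$. The circular channel is
$$Y=V+Z_1,\qquad V=\sum_s D^{\tau_s}X_s,\qquad \|X_s\|^2\le nP.$$
Denote its capacities by $C^\circ_{\max}$ and $C^\circ_{\rm avg}$.

**Lemma 8.** $C_{\max}(P)\ge C^\circ_{\max}(P/2)$ and $C_{\rm avg}(P)\le C^\circ_{\rm avg}(P)$.

*Proof.* See Appendix A. ∎

The factor $2$ does not affect Theorem 5, so we work with the circular channel from now on.

## IV. Proposed Frequency-Repetition Scheme

In this section $J$ is a positive integer and $n=JK$ with $K$ even. For $\theta\in\Lambda_K$, let $\Lambda(\theta)$ consist of the $J$ frequencies $\omega\in\Lambda_n$ with $J\omega\equiv\theta \pmod{2\pi}$. Given real weights $c(\omega)=c(-\omega)$, put
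$$a_\theta=\sum_{\omega\in\Lambda(\theta)}|c(\omega)|,\qquad g(\theta,t)=\sum_{\omega\in\Lambda(\theta)}c(\omega)e^{-i\omega t}.$$
Call the weights $(a,\varepsilon)$-*flat* if $a_\theta\le a$ and $|g(\theta,t)-1|\le\varepsilon$ for all $\theta$ and all $t\in\mathcal T$.

### A. Using Flat Weights for Compute-and-Forward

**Lemma 9.** Suppose that $(a,\varepsilon)$-flat weights exist for all even $K$, with $a\ge1$, $\varepsilon<1$ and $SJP\varepsilon^2\le1$. For $0<\delta<1/4$ and $JP/a^2$ large enough in terms of $\delta$,
$$C^\circ_{\max}\ge\frac{1-2\delta}{J}\log\frac{\sqrt{\delta JP}}{8a}.$$

*Proof.* Put $d=8a/\sqrt\delta$, and choose an odd prime $p$ with $\sqrt{JP}/d<p\le2\sqrt{JP}/d$. For $p>2^{1/\delta}$ and large $K$, a random generator matrix gives a linear code over $\mathbb F_p$ of length $K$ with

- dimension at least $(1-2\delta)K$,
- minimum distance greater than $\delta K$, and
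- pairwise independent uniform coordinates.

Every source uses this code. It represents its codeword by integers in $(-p/2,p/2)$ and multiplies by $d$ to obtain $u_s\in\mathbb R^K$. It then sends
$$\hat x_s(\omega)=\sqrt{|c(\omega)|/a_\theta}\;\hat u_s(\theta),\qquad\omega\in\Lambda(\theta).$$
The energy is $\|u_s\|^2\le KJP=nP$.

The relay combines the frequencies in $\Lambda(\theta)$ with coefficients $\operatorname{sgn}(c(\omega))\sqrt{a_\theta|c(\omega)|}$. This yields
$$\sum_su_s+\sum_sA_su_s+Z',$$
where $\|A_s\|\le\varepsilon$ and $Z'$ is Gaussian with covariance at most $a^2I$.

We have $\sum_s\|A_su_s\|^2\le S\varepsilon^2KJP\le K$. The $u_s$ are independent and centered, with covariance at most $JP\cdot I$, so $\mathbb E\langle A_su_s,A_{s'}u_{s'}\rangle^2\le K$ for $s\ne s'$. By Chebyshev's inequality, the total error has energy at most $8a^2K$ with probability tending to one as $K\to\infty$, uniformly in $\tau$.

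Rounding to $d\mathbb Z$ then fails in at most $32a^2K/d^2=\delta K/2$ coordinates. The code corrects these errors, and the relay obtains the sum of the messages over $\mathbb F_p$. ∎

### B. Choice of the Weights

**Lemma 10.** Let $a=5+2\log J$. There are $(a,\varepsilon)$-flat weights

1. with $\varepsilon=(5\Delta/J)^J$, for every $J$;
2. with $\varepsilon=16S^{-2}$, for $J=\lceil\Delta\rceil+4\nu$, where $\nu=\lceil\log S\rceil$.

*Proof.* Write the points of $\Lambda(\theta)$ as $\omega_l=\frac{2\pi}J(v+l)$ for $-l_1\le l\le l_2$, where $0<|v|\le\frac12$ and $|l_1-l_2|\le1$. In both parts we show that $|c(\omega_l)|\le\frac32|v|/|v+l|$. Summing over $l$ then gives $a_\theta\le a$.

For part 1, take the Lagrange weights for interpolation at frequency zero:
$$c(\omega_l)=\prod_{j\ne l}\frac{v+j}{j-l}.$$
Pairing $j$ with $-j$ gives $\prod_j|v+j|\le\frac32|v|\,l_1!\,l_2!$. Also $\prod_{j\ne l}|j-l|=(l_1+l)!\,(l_2-l)!\ge l_1!\,l_2!$. This bounds the weights. The interpolation remainder for $\omega\mapsto e^{-i\omega t}$ is at most $(\pi|t|)^J/J!\le(5\Delta/J)^J$.

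For part 2, let $\varphi$ be the probability density proportional to
$$\left(\frac{\sin(\pi t/2\nu)}{\pi t/2\nu}\right)^{2\nu}.$$
Its spectrum lies in $[-\pi,\pi]$. The displayed function is at least $\frac12$ on $[-\frac12,\frac12]$, so $\varphi$ has mass at most $8\pi^{-2\nu}\le8S^{-2}$ outside $[-2\nu,2\nu]$.

Put $f=1_{[-J/2,J/2]}*\varphi$ and $c(\omega)=\hat f(\omega)/J$, where $\hat f$ is the Fourier transform of $f$. Then $|c(\omega_l)|\le|\sin\pi v|/(\pi|v+l|)\le|v|/|v+l|$. Poisson summation gives
$$g(\theta,t)=\sum_jf(jJ-t)e^{-ij\theta}.$$
The numbers $f(jJ-t)$ are nonnegative and sum to one. For $t\in\mathcal T$, the term $j=0$ is at least $1-8S^{-2}$. ∎

Part 2 is a bandlimited version of a guard interval.

*Proof of achievability in Theorem 5.* In case (a), part 1 gives $\varepsilon=S^{-\alpha J+o(1)}$ with $\alpha J>\frac12$. In case (b), use part 1 with $\lceil(1+\delta)J\rceil$ frequencies, which gives $\varepsilon=S^{-(1+\delta)/2+o(1)}$. In case (c), part 2 uses $(1+o(1))\Delta$ frequencies.

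In all three cases $SJP\varepsilon^2\to0$ and $\log a=o(\log JP)$. Apply Lemma 9 and let $\delta\to0$. ∎

## V. A Converse for Arbitrary Codes and Functions

Fix $\xi\in(0,\frac12]$ and put $\mathcal T'=(1-\xi)\mathcal T$. Throughout, $S$ is large, and $n\to\infty$ for each fixed $S$.

### A. Many Sources Hide One Source

Put $m=\frac12\log(1+4S^2P)$.

**Lemma 11.** Let $Q\le\sqrt S/4$. Fix $\ell$ lists, each consisting of $Q$ pairs $(t_i,t_i')$ of points of $\mathcal T'$. With probability at least $\xi/2$ over uniform $\tau$, some source $s$ has the following property.

Let $X^{(1)},\dots,X^{(Q)}$ be copies of $X=D^{\tau_s}X_s$ with an arbitrary joint law, independent of $V$. Then, for each list,
$$\kappa\Big(\sum_{i=1}^Q(D^{t_i}-D^{t_i'})X^{(i)}\,\Big|\,V+Z_{1/2}\Big)\le\frac{16\,\ell\,Qmn}{\xi\sqrt S}.\tag{1}$$

*Proof.* Put the sources in a uniformly random order. Each $\kappa$ below is evaluated for a given order and given delays, and expectations are over these two choices.

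Let $B$ be the sum of the received signals in $g$ specified positions, plus noise of variance at least $1/(4S)$. Add these signals to the noise one at a time. By exchangeability and Lemma 1(1), the expected entropy increments are nonincreasing. Their sum is at most $mn$. Hence the source $j$ in any other specified position satisfies
$$\mathbb E\,\kappa(D^{\tau_j}X_j|B)\le mn/g.\tag{2}$$
The delay $\tau_j$ is uniform and independent of the choices defining $j$ and $B$. If $\tau_j\in\xi\mathcal T$ and $t\in\mathcal T'$, then $\tau_j+t\in\mathcal T$. Therefore
$$\mathbb E\big[\kappa(D^{\tau_j+t}X_j|B)\,1\{\tau_j\in\xi\mathcal T\}\big]\le mn/g.\tag{3}$$

Form independent backgrounds from disjoint positions. The background $B_0$ has $\lfloor S/2\rfloor$ sources and noise variance $1/4$. Each of $B_1,\dots,B_Q$ has $\lfloor\sqrt S\rfloor$ sources and noise variance $1/(4S)$. Let $s$ be the source in an unused position, and put $B'=B_1+\dots+B_Q$. Then $V+Z_{1/2}$ is distributed as $B_0+B'$ plus an independent vector.

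Write $X_+=\sum_iD^{t_i}X^{(i)}$ and $X_-=\sum_iD^{t_i'}X^{(i)}$. By Lemma 1, the left side of (1) is at most
$$\begin{aligned}
\kappa(X_+|B')+\kappa(-X_-|B_0)&\le\kappa(X_+|B')+\kappa(X_-|B')+\kappa(B'|B_0)\\
&\le\sum_i\big[\kappa(D^{t_i}X|B_i)+\kappa(D^{t_i'}X|B_i)\big]+\kappa(B'|B_0).
\end{aligned}$$
Call the last expression $\Psi$. It does not depend on the joint law of the copies.

Bound the sum in $\Psi$ by (3). Split $B'$ into its sources and its noise, and bound $\kappa(B'|B_0)$ by (2) and Lemma 1. This gives
$$\mathbb E\big[\Psi\,1\{\tau_s\in\xi\mathcal T\}\big]\le\frac{2Qmn}{\lfloor\sqrt S\rfloor}+\frac{Q\sqrt S\,mn}{\lfloor S/2\rfloor}+\frac{Qn}{2S}\le\frac{8Qmn}{\sqrt S}.$$
The event $\tau_s\in\xi\mathcal T$ has probability $\xi$. Markov's inequality and a union bound over the lists finish the proof. ∎

### B. Decodability and Fisher Information

Fix $\tau$, and let $F$ be the Fisher information matrix of $Y$ given $U$, averaged over $U$.

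**Lemma 12.** Let $A$ be an $n\times n$ matrix and let $G$ be independent of the messages and the noise. Then
$$H(U|Y+AG)\le H(U|Y)+\tfrac12\operatorname{tr}(FAA^{\mathsf T}).\tag{4}$$
If $\|A\|\le\frac12$, then also
$$\tfrac12\operatorname{tr}(FAA^{\mathsf T})\le\kappa(AG|V+Z_{3/4})+H(U|Y).\tag{5}$$

*Proof.* For $B=V+Z_\sigma$ we have the identity
$$h(B+AG|U)-h(B|U)=\kappa(AG|B)+H(U|B+AG)-H(U|B).$$
For $\sigma=1$, de Bruijn's identity shows that the left side is at most $\frac12\operatorname{tr}(FAA^{\mathsf T})$. This gives (4).

For $\sigma=\frac34$ and $\|A\|\le\frac12$, the noise covariance of $B+AG$ is at most $I$. The left side is then at least $\frac12\operatorname{tr}(FAA^{\mathsf T})$, and $H(U|B+AG)\le H(U|Y)$. This gives (5). ∎

### C. Reduction to Linear Algebra

**Definition 13.** A family $\mathcal M$ of at most $S^{o(1)}$ filters is *$\eta$-cheap* if each $M\in\mathcal M$ has $\|M\|\le1$ and can be written as
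$$M=\sum_jc_j(D^{t_j}-D^{t_j'}),\qquad t_j,t_j'\in\mathcal T',\qquad\sum_j|c_j|\le S^{1/2-\eta},$$
with at most $S^{o(1)}$ terms and real coefficients. The coefficients and delays do not depend on $n$.

**Lemma 14.** Fix $\eta\in(0,\frac16]$, put $\beta=\eta/10$, and let $\mathcal M$ be $\eta$-cheap. If $R<C^\circ_{\rm avg}$, then for some $n$ there are an orthogonal projection $\Pi$ and a matrix $\Theta$ such that
$$\|\Theta\|_F^2\le nP,\qquad\|\Pi M\Theta\|_F^2\le nS^{-2\beta}\quad\text{for all }M\in\mathcal M,$$
and
$$R\le\frac1{2n}\log\det(I+\Pi\Theta\Theta^{\mathsf T}\Pi)+S^{-\beta/2+o(1)}.\tag{6}$$

*Proof.* Put $\lambda=S^{-\beta}$, $\mu=S^{-2\beta}$ and $k=\lceil\mu^{-4}\rceil$.

*Step 1: Integer approximation.* Let $b\in[0,1]$ and $t,t'\in\mathcal T'$. For a positive integer $L$, put $u=(t-t')/L$. Taylor's formula gives $\|(D^{bu}-I)-b(D^u-I)\|\le\pi^2u^2$. Hence
$$\Big\|\,b(D^t-D^{t'})-\sum_{l=0}^{L-1}\big(D^{t'+(l+b)u}-D^{t'+lu}\big)\Big\|\le\frac{\pi^2\Delta^2}{L}.\tag{7}$$
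This is the only step that needs a continuum of delays.

For $M\in\mathcal M$ we may assume $c_j\ge0$. Split each $c_j/k$ into its integer and fractional parts. Apply (7) to the fractional parts, with a suitable $L\le S^{10\beta+o(1)}$. We obtain a sum $\widetilde M$ of $q$ differences $D^t-D^{t'}$ with $t,t'\in\mathcal T'$, such that
$$\|k\widetilde M-M\|\le\mu,\qquad kq\le S^{1/2-\eta}+S^{18\beta+o(1)}\le Q:=\lfloor2S^{1/2-\eta}\rfloor.$$

Repeat the $q$ pairs $k$ times and pad with pairs $(0,0)$. This gives one list of $Q$ pairs for each $M$. For these lists, the right side of (1) is $nS^{-10\beta+o(1)}\le\mu^4n$.

The average error probability tends to zero. For large $n$ we can therefore fix $\tau$ and $s$ that satisfy Lemma 11 and have an arbitrarily small error probability. Since $H(U)\le\sum_jH(W_j)$, Fano's inequality then gives $H(U|Y)\le\mu^4n$.

Put $X=D^{\tau_s}X_s$. Let $\Pi$ project onto the eigenvectors of $F$ with eigenvalues greater than $\lambda$.

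*Step 2: Gaussian perturbations.* We claim that
$$w(\Pi MX)\le9\mu nP/\sqrt\lambda\qquad\text{for all }M\in\mathcal M.\tag{8}$$
Take any coupling of $X$ with a standard Gaussian vector $G_0$, and put $\Gamma=\mathbb E[XG_0^{\mathsf T}]$. Then $\|\Gamma\|_F^2\le nP$, and we must bound $\operatorname{tr}(\Pi M\Gamma)$. We average conditionally independent copies, as in Maurey's empirical method [14].

Let $G,G_1',\dots,G_k'$ be independent standard Gaussian vectors, and put $G_l=\mu G+\sqrt{1-\mu^2}\,G_l'$. Draw $X^{(l)}$ from the law of $X$ given $G_0=G_l$, independently for $l=1,\dots,k$. Each $X^{(l)}$ is a copy of $X$, and the copies are i.i.d. given $G$.

In the Hermite expansion of $\mathbb E[X|G_0]$, the linear part is $\Gamma G_0$. Conditioning on $G$ multiplies the part of degree $j$ by $\mu^j$. Hence $\mathbb E[X^{(l)}|G]$ equals $\mathbb EX+\mu\Gamma G$ plus a remainder of mean square at most $\mu^4nP$. Since $\|k\widetilde M\|\le2$, it follows that
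$$\widetilde M\sum_{l=1}^k(X^{(l)}-\mathbb EX)=AG+e,\qquad A=\mu k\widetilde M\Gamma,$$
where
$$\mathbb E\|e\|^2\le\|\widetilde M\|^2(k^2\mu^4+k)\,nP\le8\mu^4nP.$$

Up to a constant vector, $AG+e$ is a sum of the kind bounded in (1). Parts 2 and 4 of Lemma 1 now give
$$\kappa(AG|V+Z_{3/4})\le\mu^4n+\kappa(-e|Z_{1/4})\le17\mu^4nP.$$

Let $A'$ be obtained from $A$ by truncating its singular values at $\frac12$. Then $A'A'^{\mathsf T}\preceq AA^{\mathsf T}$, so the same bound holds for $A'G$. By (5),
$$\lambda\|\Pi A'\|_F^2\le\operatorname{tr}(FA'A'^{\mathsf T})\le36\mu^4nP.$$
Since $x-\frac12\le x^2/2$, the trace norm of $A-A'$ is at most $\|A\|_F^2/2\le2\mu^2nP$. Thus
$$\operatorname{tr}(\Pi A)\le6\mu^2n\sqrt{P/\lambda}+2\mu^2nP.$$
Divide by $\mu$ and replace $k\widetilde M$ by $M$, at a cost of at most $\mu n\sqrt P$. This proves (8).

*Step 3: Discarding the directions of small Fisher information.* Now take $A=\lambda^{-1/4}(I-\Pi)$. Let $W_{-s}$ denote the messages other than $W_s$. The exclusive law and (4) give
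$$\begin{aligned}
nR\le I(W_s;U|W_{-s})&\le I(X;X+Z_1+AG)+H(U|Y+AG)\\
&\le I(X;\Pi X+Z_1)+\tfrac12nP\sqrt\lambda+\mu^4n+\tfrac12n\sqrt\lambda .
\end{aligned}$$
Here the component in the range of $I-\Pi$ was bounded by Lemma 1(4). The last three terms total at most $nS^{-\beta/2+o(1)}$.

*Step 4: Side information.* Let $O$ consist of the observations $S^\beta\Pi MX+Z_1$ for $M\in\mathcal M$, with independent noises. By Lemma 2 and (8),
$$I(X;O)\le|\mathcal M|\,S^\beta\cdot9\mu nP/\sqrt\lambda\le nS^{-\beta/2+o(1)}.$$
Choose $\Theta$ with $\Theta\Theta^{\mathsf T}=\mathbb E\operatorname{Cov}(X|O)$. Then $\|\Theta\|_F^2\le nP$. The quantity $\|\Pi M\Theta\|_F^2$ is the minimum mean-square error of $\Pi MX$ given $O$, so it is at most $nS^{-2\beta}$.

Finally, the Gaussian entropy bound and the concavity of $\log\det$ give
$$I(X;\Pi X+Z_1)\le I(X;O)+\tfrac12\log\det(I+\Pi\Theta\Theta^{\mathsf T}\Pi).$$
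Together with Step 3, this proves (6). ∎

### D. Counting the Remaining Dimensions

*Proof of the converse in Theorem 5.* In each case we apply Lemma 14 to a family $\mathcal M$ specified below. Put $s_0=(J\log S)^{-1/2}$, and let $\rho n$ be the number of singular values of $\Pi\Theta$ that are at least $s_0$. Since $J=S^{o(1)}$, concavity and (6) give
$$R\le\frac\rho2\log\Big(1+\frac P\rho\Big)+o(1/J).\tag{9}$$
The first term increases with $\rho$. It therefore suffices to prove
$$\rho\le\frac{1+o(1)}{(1-\xi)J}\tag{10}$$
and then let $\xi\to0$. We may assume $\rho\ge1/J$.

The singular value decomposition gives a $\rho n\times n$ matrix $\Xi$ with orthonormal rows and an $n\times\rho n$ matrix $\Theta_0$ such that
$$|\det\Xi\Theta_0|\ge s_0^{\rho n},\qquad\|\Theta_0\|_F\le\sqrt{nP},\qquad\|\Xi M\Theta_0\|_F\le\sqrt n\,S^{-\beta}\quad(M\in\mathcal M).$$
For $n\times n$ matrices $\Omega$ and $\Omega'$, put
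$$\Phi(z)=\Xi\,\Omega'(\Omega-zI)^{-1}\Theta_0,\qquad p(z)=\det(\Omega-zI)\det\Phi(z).$$
By the Schur complement formula, $p$ is a polynomial:
$$p(z)=\pm\det\begin{pmatrix}\Omega-zI&\Theta_0\\ \Xi\Omega'&0\end{pmatrix}.$$
By the AM–GM inequality for singular values,
$$|\det\Phi(z)|\le\big(\|\Phi(z)\|_F/\sqrt{\rho n}\big)^{\rho n}.\tag{11}$$

*Cases (a) and (b).* In case (a), let $N=J-1$. If $N=0$, the theorem is the single-user bound $R\le\frac12\log(1+P)$, so assume $N\ge1$. In case (b), let $N=\lfloor(1-\xi)J\rfloor$. Put $t_0=\Delta/(4N)$, which tends to zero, and take
$$\Omega=\Omega'=\frac{D^{t_0}-I}{\pi t_0},\qquad\mathcal M=\{\Omega,\Omega^2,\dots,\Omega^N\}.$$

We have $\|\Omega\|\le1$. By the binomial theorem, each member of $\mathcal M$ has coefficient sum at most $(8N/(\pi\Delta))^N$. This bound is $S^{N\alpha+o(1)}$ with $N\alpha<\frac12$ in case (a), and $S^{(1-\xi)/2+o(1)}$ in case (b). So $\mathcal M$ is $\eta$-cheap for some fixed $\eta>0$.

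The eigenvalue of $\Omega$ at frequency $\omega$ has modulus at least $2|\omega|/\pi^2$. Concavity of the logarithm gives $\prod_{\omega\in\Lambda_n}(|\omega|/\pi)\ge e^{-n}$. Hence $|\det\Omega|\ge5^{-n}$.

Let $r=S^{\beta/(N+1)}$, which tends to infinity. On the circle $|z|=r$,
$$\Phi(z)=-\sum_{i\ge1}z^{-i}\,\Xi\Omega^i\Theta_0.$$
Bounding the terms $i\le N$ and $i>N$ separately gives $\|\Phi(z)\|_F\le\sqrt n\,S^{-\beta}(1+2\sqrt P)$.

Now $p(0)=\det\Omega\cdot\det\Xi\Theta_0$. The maximum principle and (11) yield
$$5^{-n}s_0^{\rho n}\le(2r)^n\big(3S^{-\beta}\sqrt{P/\rho}\big)^{\rho n}.$$
The quantities $s_0$, $P$ and $\rho$ are all $S^{o(1)}$. Taking logarithms,
$$\rho\,(\beta-o(1))\log S\le\log(10r)=(1+o(1))\frac{\beta\log S}{N+1}.$$
This proves (10).

*Case (c).* Let $N=\lfloor(1-\xi)\Delta/2\rfloor$ and $D=D^1$. Take
$$\Omega=D,\qquad\Omega'=D-I,\qquad\mathcal M=\{\tfrac12(D^{i+1}-D^i):-N\le i<N\}.$$
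This family is $\frac16$-cheap. We have $\det(D-zI)=z^n+1$, so $p(1)=2\det\Xi\Theta_0$.

Let $r=S^{\beta/N}$. Then $r\to1$ and $r-1\ge\beta(\log S)/N=S^{-o(1)}$. Use the expansions
$$(D-zI)^{-1}=-\sum_{i\ge0}z^{-i-1}D^i\quad(|z|=r),\qquad(D-zI)^{-1}=\sum_{i\ge0}z^iD^{-i-1}\quad(|z|=1/r).$$
After multiplication by $D-I$, the first $N$ terms of each series are multiples of members of $\mathcal M$. On both circles, therefore,
$$\|\Phi(z)\|_F\le2N\sqrt n\,S^{-\beta}+\frac{2r^{1-N}\sqrt{nP}}{r-1}\le\sqrt n\,S^{-\beta+o(1)}.$$

Hadamard's three-circles theorem bounds $|p(1)|^2$ by the product of the maxima of $|p|$ on the two circles. With (11), this gives
$$s_0^{2\rho n}\le r^nS^{(-2\beta+o(1))\rho n}.$$
Hence $\rho\le(1+o(1))/(2N)$, which is (10). ∎

**Remark 15.** The converse lets the function and the decoder depend on all the delays. The scheme of Section IV uses neither freedom. Thus delay-dependent functions, which remove the loss for integer delays in [1], give no first-order gain for real delays in the many-user limit.

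## VI. Concluding Remarks and Future Work

The synchronous compute-and-forward rate cannot be attained with real delays and bandlimited signals when there are many sources. Theorem 5 gives the first-order cost of asynchronism over all codes and all functions satisfying the exclusive law. The cost is a repetition factor $J$, and the threshold for avoiding it is a timing accuracy of $S^{-1/2}$.

The result is asymptotic in $S$, and the error terms in the proof decay slowly. It does not determine the capacity for a fixed number of sources, such as the two-way relay channel. It also leaves out the boundary cases in which $1/(2\alpha)$ is an integer or $\Delta$ is comparable to $\log S$. Finally, the rectangular pulses of [1] are not bandlimited, and the approximation (7) fails for them. A converse for that model remains open.

## Appendix A: Proof of Lemma 8

Fix $S$, $P$, $\Delta$ and $\epsilon>0$. We use the fact that two signals whose $L^2$ distance tends to zero give, in white Gaussian noise, output laws whose total variation distance tends to zero.

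*Upper bound.* Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one on $[-\epsilon,1+\epsilon]$ and zero outside $(-2\epsilon,1+2\epsilon)$. Put $T'=(1+4\epsilon)T$.

For each codeword $x$, expand $\chi(t/T)x(t)$ on $[-2\epsilon T,(1+2\epsilon)T]$ in the orthonormal basis $e^{i\omega t}/\sqrt{T'}$, where $\omega$ ranges over the odd multiples of $\pi/T'$. Keep the $n$ terms of smallest $|\omega|$, where $n$ is the even integer nearest to $(1+\epsilon)T'$.

The spectrum of $x$ lies in $[-\pi,\pi]$, and the Fourier transform of $\chi$ decays faster than any power. So the discarded energy tends to zero, uniformly over the codewords. The truncated series has energy at most $TP\le nP$. It approximates $x$ in $L^2[-\Delta,T+\Delta]$ with vanishing error.

Rescaling time by $n/T'$, while preserving energy, gives a circular code. From its output, the relay can simulate the original observation with vanishing total variation error. The circular delay cube $\mathcal T^S$ corresponds to a subcube of the original one, whose relative volume $(T'/n)^S$ is bounded away from zero. Hence the average error still tends to zero. The rate is multiplied by $T/n$, which tends to $1/((1+\epsilon)(1+4\epsilon))$.

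*Lower bound.* Take a circular code of power $P/2$. Stretch its waveforms to duration $T=(1+\epsilon)n$, preserving their energy on that interval. Multiply them by
$$\psi=1_{[-\sqrt T,\,T+\sqrt T]}*\varphi,$$
where $\varphi$ is a rapidly decaying probability density with spectrum in $|\omega|\le\epsilon\pi/(1+\epsilon)$.

The products have spectrum in $[-\pi,\pi]$. Since $\sum_j\psi(t+jT)^2\le2$ for large $T$, their energy is at most $nP\le TP$. On $[-\Delta,T+\Delta]$, the difference $1-\psi$ is smaller than any power of $1/T$.

By projecting its observation onto the $n$ basis functions, the relay obtains the circular output with delays $\tau/(1+\epsilon)$. The total variation error vanishes uniformly in $\tau$. The rate is multiplied by $1/(1+\epsilon)$.

Letting $\epsilon\to0$ proves both inequalities. ∎
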